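\documentclass[pre,amsmath,amssymb]{revtex4}

\begin{document}
\title{Sparre Andersen Universality for Branching Random Walks and L\'evy
Flights: Exact Statistics of the Global Maximum and Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random walk with symmetric and continuous jumps, the survival
probability, the time of the maximum and the statistics of records do not
depend on the jump distribution. I show that this remains true, exactly and at
every finite size, when the walker branches according to an arbitrary
Galton-Watson law. A conservation law of the underlying nonlinear Wiener-Hopf
equation gives explicit generating functions for survival, first passage,
occupation numbers, the location of the global maximum, and the number and
ages of records. The classical formulae are the case without branching. For a
critical population of $N$ particles whose offspring law has exponential
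moments, the number of records divided by $N^{3/4}$ converges to an explicit
law, the same for Gaussian jumps as for L\'evy flights.
\end{abstract}

\maketitle

\section{Introduction}

Sparre Andersen~\cite{SA} discovered that a random walk with independent,
symmetric and continuous jumps stays above its starting point for $n$ steps
with probability $\binom{2n}{n}2^{-2n}$, whatever the jump distribution.
Majumdar's lecture notes~\cite{Maj} develop two consequences of this fact. The
step at which the walk reaches its maximum has a universal law, and so do the
number and the ages of its records, as first found by Majumdar and
Ziff~\cite{MZ}. Here \emph{universal} means exactly independent of the jump
distribution for each finite $n$, with no condition on its moments.

The subject has since grown in many directions~\cite{GMS}. There are universal
formulae for convex hulls of walks in higher dimensions~\cite{KVZ} and for
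run-and-tumble particles~\cite{Mori}. It has long been known that independence
of the jumps can be weakened to exchangeability and sign
invariance~\cite{SA,BB}, and that the ranks of the first and last positions
have a universal joint law~\cite{Baxter,HP}. On the other hand, universality
is lost for the records of a walk with a drift~\cite{MSW} and for those of the
maximum of several walks~\cite{WMS}.

All these results concern walkers that do not reproduce. Here I consider a
\emph{branching} random walk, in which each particle has a random number of
children and each child jumps away from its parent. Its first-passage problem
is nonlinear, so the Pollaczek-Spitzer formula used in~\cite{Maj} is not
available, and the results I know of for general jumps are asymptotic (see,
e.g.,~\cite{AHZ}). Two works are closest to the present one.
Le~Gall~\cite{LG} proved that a critical population of $N$ particles with
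symmetric jumps stays positive with a probability lying between two constants
times $1/N$. Aurillard and Mourichoux~\cite{AM}, following the continuum
theory of~\cite{LGsub}, studied records along ancestral lines, for centred
integer jumps that have finite variance and never exceed $+1$. They showed
that the records form a Galton-Watson tree and, for light-tailed jumps, found
the tail of its offspring law, remarking that an explicit expression for this
law seems out of reach. They also obtained the asymptotic mean number of
records, and left its limit law open.

I will show that for symmetric and continuous jumps these problems can be
solved exactly. The results are the following.

\vskip 0.2cm
\noindent (i) For every offspring law, the survival probability, the
first-passage law and the occupation numbers are universal. They are given by
\eqref{surv}, \eqref{fp} and \eqref{occ}.

\vskip 0.2cm
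\noindent (ii) The number of descendants of the global maximum has the
universal law \eqref{pm}. The bounds of~\cite{LG} become the asymptotic
equality \eqref{qN}, with an explicit universal constant.

\vskip 0.2cm
\noindent (iii) The number, the ages and the genealogy of the records have the
universal joint law \eqref{joint}. The limit law of their number is
\eqref{limit}.

\vskip 0.2cm
\noindent (iv) The results at fixed $N$ persist for exchangeable,
sign-invariant jumps, and the theorem on ranks of~\cite{Baxter,HP} extends to
trees with any prescribed degrees.

\vskip 0.2cm
\noindent The universal laws of~\cite{Maj} for symmetric jumps are the special
case in which no particle has more than one child.

Section II introduces the model and its backward equation. Section III derives
a conservation law for that equation and deduces (i). The maximum and the
records are treated in Sections IV and V, the latter ending with a
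combinatorial proof of (iv). Section VI lists what remains open.

\section{Branching Random Walks: Some Preliminaries}

\subsection{Definitions}

A genealogy is a finite rooted tree $t$ in which the children of each vertex
are ordered. Its vertices are the \emph{particles}, and $k_v$ is the number of
children of $v$. The root sits at $x_0$, with $x_0=0$ unless stated otherwise,
and the other positions are
\begin{equation}
x_v=x_{{\rm parent}(v)}+\xi_v .
\end{equation}
The jumps $\xi_v$ are independent of each other and of the tree. Their common
cumulative distribution $\Psi$ is only assumed to be continuous and symmetric,
\begin{equation}
\Psi(x)+\Psi(-x)=1 .
\label{sym}
\end{equation}
In particular, two particles almost surely never share a position.

Given numbers $p_k\ge0$, we give a tree the weight ${\rm wt}(t)=\prod_v
p_{k_v}$ and set
\begin{equation}
g(y)=\sum_{k\ge0}p_k\,y^k,\qquad G(y)=\int_0^y g(y')\,dy' .
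\end{equation}
Let $Z_N$ be the total weight of the trees with $N$ particles. When $Z_N>0$, a
\emph{population of size $N$} is such a tree drawn with probability ${\rm
wt}(t)/Z_N$. Splitting the tree at its root gives
\begin{equation}
T(s)=\sum_{N\ge1}Z_N\,s^N=s\,g(T(s)).
\label{T}
\end{equation}
If $g(1)=1$, the model is a Galton-Watson process with offspring law $p_k$,
and $Z_N$ is the probability that its total progeny is $N$. The choice
$g(y)=1+y$ allows only chains, so it gives the ordinary walk of $n=N-1$ steps.
I will write $[s^N]$ for the coefficient of $s^N$ in a series.

Note that there is no universality on a \emph{fixed} finite tree. Take five
particles, with the root having a single child. In tree A this child has two
children, one of which has a child. In tree B it has one child, which has two
children. For a jump density $\phi$, the probabilities that no particle is
negative are
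\begin{equation}
P_A=\iint_{x,x'>0}\phi(x)\phi(x'-x)\Psi(x)\Psi(x')\,dx\,dx',\qquad
P_B=\iint_{x,x'>0}\phi(x)\phi(x'-x)\Psi(x')^2\,dx\,dx' .
\end{equation}
Elementary integration gives $(P_A,P_B)=(71/288,\,77/288)$ for
$\phi(\xi)=e^{-|\xi|}/2$, but $(47/192,\,13/48)$ for uniform jumps. However, A
has two mirror images, each with the same weight as B, and $2P_A+P_B=73/96$ in
both cases. We will see that this cancellation is general.

\subsection{Backward Equation}

It is useful to let the weight of a particle depend on its side of the origin.
A particle with $k$ children gets the weight $p_k^+$ if $x_v\ge0$ and $p_k^-$
if $x_v<0$. Let $g_\pm$ and $G_\pm$ be the corresponding series, and let
$T_\pm=g_\pm(T_\pm)$ be the total weight of all trees when only the $p_k^\pm$
of one sign are used. Define
\begin{equation}
F(x)=\sum_t\Big\langle\prod_{v\in t}p_{k_v}^{\,{\rm sign}(x_v)}
\Big\rangle_{x_0=x},\qquad U(x)=\langle F(x+\xi)\rangle ,
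\end{equation}
where the brackets average over the jumps. The subtrees of the children of the
root use independent jumps, so
\begin{equation}
F(x)=g_+(U(x))\quad (x\ge0),\qquad F(x)=g_-(U(x))\quad (x<0).
\label{back}
\end{equation}
For linear $g_+$ and $g_-=0$ this is the Wiener-Hopf equation of~\cite{Maj}.

I treat $F$ and $U$ as formal power series in the $p_k^\pm$. They have no
constant term. Each coefficient of $F(x)$ is a finite sum of probabilities
that a given tree displays a given pattern of signs. For fixed jumps, the
starting points $x$ that produce a given pattern form an interval, possibly
empty or unbounded, closed on the left and open on the right. Hence each
coefficient of $F$ is right-continuous and of bounded variation. Dominated
convergence gives $F(\pm\infty)=U(\pm\infty)=T_\pm$.

Writing $F(x+\xi)=T_-+\int{\bf 1}[x'\le x+\xi]\,dF(x')$ and averaging over the
symmetric variable $\xi$, we get
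\begin{equation}
U(x)=T_-+\int_{-\infty}^{\infty}\Psi(x-x')\,dF(x').
\label{U}
\end{equation}
The coefficients of $U$ are therefore continuous and of bounded variation, and
the usual product and chain rules apply to $dU$, coefficient by coefficient.

\section{Branching Random Walks: Survival and First-passage}

\subsection{A Conservation Law}

The solution of \eqref{back} depends on $\Psi$, but its value
\begin{equation}
u=U(0)
\end{equation}
does not. To see this we evaluate $I=\int_{-\infty}^\infty U\,dF$ in two ways.
The device of integrating a convolution equation against the derivative of its
solution, and using the evenness of the kernel, is borrowed from the theory of
nonlocal travelling fronts~\cite{EM,BFRW}.

First, insert \eqref{U} into $I$. The measure $dF(x)\,dF(x')$ is invariant
under $x\leftrightarrow x'$, so by \eqref{sym} we may replace $\Psi(x-x')$ by
$1/2$ in the double integral. Thus
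\begin{equation}
I=T_-(T_+-T_-)+\tfrac12(T_+-T_-)^2=\tfrac12\,(T_+^2-T_-^2).
\label{I1}
\end{equation}
Second, on each open half-line \eqref{back} gives
$U\,dF=d\,[\,Ug_\pm(U)-G_\pm(U)\,]$, while at the origin $F$ jumps by
$g_+(u)-g_-(u)$. Adding the three contributions and using
$g_\pm(T_\pm)=T_\pm$,
\begin{eqnarray}
I&=&\big[ug_-(u)-G_-(u)-T_-^2+G_-(T_-)\big]+u\,\big[g_+(u)-g_-(u)\big]
\nonumber\\
&&+\;\big[T_+^2-G_+(T_+)-ug_+(u)+G_+(u)\big].
\label{I2}
\end{eqnarray}
The terms $ug_\pm(u)$ cancel. Equating \eqref{I1} and \eqref{I2} gives the
central result of this paper,
\begin{equation}
\boxed{\;G_+(u)-G_-(u)=E_+-E_-,\qquad E_\pm=G_\pm(T_\pm)-\tfrac12T_\pm^2\;}
\label{law}
\end{equation}
in which $\Psi$ no longer appears.

Equation \eqref{law} determines $u$. Indeed, if $u$ and $u'$ are two solutions
without constant term, subtraction gives
$(u-u')(p_0^+-p_0^-+\cdots)=0$, where the dots stand for terms of higher
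degree. Formal power series have no zero divisors, so $u=u'$. Hence \emph{every
coefficient of $u$, and of $F(0)=g_+(u)$, is universal}.

We may also give the weights non-negative numerical values with
$g_\pm(1)\le1$. In that case $u$ and $T_\pm$ are probabilities that a process
with killing stops without any particle being killed, so they lie in $[0,1]$.
Once its negative terms are moved across, \eqref{law} equates two series with
non-negative coefficients, and it remains true after the substitution.

\subsection{Sparre Andersen Theorem with Branching}

Three choices of weights are of interest. In each of them we will use
\begin{equation}
E(s)=s\,G(T(s))-\tfrac12T(s)^2,\qquad E'(s)=G(T(s)),
\label{E}
\end{equation}
where the derivative follows from \eqref{T}.

\vskip 0.3cm
\noindent{\bf Survival:} Let $q(N)$ be the probability that no particle in a
population of size $N$ is negative. With $g_+=sg$ and $g_-=0$, equation
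\eqref{law} gives
\begin{equation}
Q(s)=\sum_{N\ge1}q(N)Z_N\,s^N=s\,g(u),\qquad G(u)=G(T)-\frac{T^2}{2s}.
\label{surv}
\end{equation}
Thus $q(N)$ is universal for every $N$ and every offspring law.

For geometric branching, $g(y)=1/(2-y)$, we have $g=e^G/2$, so that
\begin{equation}
Q(s)=T\,e^{-T^2/2s},\qquad T=1-\sqrt{1-s}.
\end{equation}
In particular, this process never visits the negative side with probability
$Q(1)=e^{-1/2}$. For Poisson branching, $g(y)=e^{y-1}$, one finds $Q=T-T^2/2$,
which means $q(N)=1/N$. This is as it should be, since the tree is then a
uniform labelled tree and its root is a uniformly chosen particle.

\vskip 0.3cm
\noindent{\bf First passage:} Suppose that a particle landing below the origin
is frozen and has no children. Let $h(l,j)$ be the total averaged weight of
the histories with $l$ free particles, the root included, and $j$ frozen ones,
the latter carrying weight $1$. For a Galton-Watson process this is the joint
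probability of $l$ and $j$. We take $g_+=sg$ and the constant $g_-=z$, for
which $T_-=z$ and $E_-=z^2/2$. Then \eqref{law} reads $sG(u)-zu=E(s)-z^2/2$,
that is,
\begin{equation}
H(s,z)=\sum_{l,j}h(l,j)\,s^lz^j=s\,g(u),\qquad
(z-u)^2=2\int_{T(s)}^{u}\big[y-s\,g(y)\big]\,dy .
\label{fp}
\end{equation}
The tree with a single particle shows that $u(s,z)=(z+p_0s)/2+\cdots$, which
selects the branch.

On the infinite regular tree, $g(y)=y^b$, we have $T=0$. At $z=1$, equation
\eqref{fp} becomes $u=\frac12+s\,u^{b+1}/(b+1)$. Lagrange inversion of
$H=su^b$ then gives the law of the number of free particles,
\begin{equation}
{\rm Prob}(l)=\frac1l\binom{(b+1)l-2}{l-1}\,\frac{2^{-bl}}{(b+1)^{l-1}},
\qquad l=1,2,\ldots
\label{fuss}
\end{equation}
For $b=1$ this is the classical first-passage law. Branching turns its Catalan
numbers into Fuss-Catalan numbers.

For any supercritical Galton-Watson process, the probability that the free
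population lives forever is $1-H(1,1)$. It therefore equals
\begin{equation}
P_\infty=1-g(u),\qquad (1-u)^2-2\int_{T(1)}^u[y-g(y)]\,dy=0,\qquad 0\le u\le1 ,
\label{pinf}
\end{equation}
where $T(1)<1$ is the extinction probability without freezing. The left side
of the second equation is convex in $u$ and negative at $u=1$, so the root is
unique. For binary splitting it solves $2u^3-6u+3=0$, and
$P_\infty=1-u^2\simeq0.689$ for every symmetric and continuous jump
distribution.

\vskip 0.3cm
\noindent{\bf Occupation numbers:} Let $N_+$ and $N_-$ count the particles
above and below the root. With $g_\pm=s_\pm g$, equation \eqref{law} gives
\begin{equation}
\sum_t{\rm wt}(t)\,\big\langle s_+^{N_+}s_-^{N_-}\big\rangle=g(u),\qquad
G(u)=\frac{E(s_+)-E(s_-)}{s_+-s_-}.
\label{occ}
\end{equation}

\vskip 0.3cm
\noindent{\bf Random walk limit:} For $g(y)=1+y$ we have $T=s/(1-s)$ and
$E=s^2/[2(1-s)]$. Equations \eqref{surv}, \eqref{fp} and \eqref{occ} reduce to
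\begin{equation}
Q=\frac{s}{\sqrt{1-s}},\qquad H=\frac{s}{\sqrt{1-s}}+z\,\big(1-\sqrt{1-s}\,\big),
\qquad g(u)=\frac1{\sqrt{(1-s_+)(1-s_-)}} .
\label{rw}
\end{equation}
These are the Sparre Andersen theorem, the first-passage law and the discrete
arcsine law. None of them was used in deriving \eqref{law}.

\section{First Application: Statistics of the Maximum}

\subsection{Location of the Maximum in the Genealogy}

In a population of size $N$, let $d$ be the size of the family formed by the
highest particle and its descendants, and let $m=N-d$. For the ordinary walk,
$m$ is the step at which the maximum occurs.

As for the walk, we cut at the maximum. A tree with a marked particle consists
of the family of that particle and a remainder, in which the marked particle
is a leaf of weight $1$. The marked particle is the highest of the tree if and
only if it is the highest in both pieces. These two events involve disjoint
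sets of jumps, and by reflection the event for the family has probability
$q(d)$ after averaging over its shape.

Let $L_m$ be the total weight of the remainders with $m$ unmarked particles,
each multiplied by the probability that its marked leaf is highest. We have
shown that $Z_NP(m|N)=L_m\,q(d)Z_d$. Summing over $m$ gives
\begin{equation}
L(s)\,Q(s)=T(s),\qquad L(s)=\sum_{m\ge0}L_m\,s^m .
\label{LQ}
\end{equation}
Therefore
\begin{equation}
P(m|N)=\frac1{Z_N}\,\Big([s^m]\,\frac{T(s)}{Q(s)}\Big)\,
\Big([s^{N-m}]\,Q(s)\Big),
\label{pm}
\end{equation}
which is universal by \eqref{surv}. For the walk $T/Q=(1-s)^{-1/2}$, and
\eqref{pm} becomes the formula
$\binom{2m}{m}\binom{2n-2m}{n-m}2^{-2n}$ of~\cite{Maj}.

\subsection{Large Critical Populations}
\label{large}

In this subsection and in Section~\ref{number}, I make the same assumptions on
the offspring law as in~\cite{LG}. It is critical, $g(1)=g'(1)=1$, with
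variance $\sigma^2=g''(1)>0$. The radius of convergence of $g$ exceeds $1$,
and the integers $k$ with $p_k>0$ have greatest common divisor $1$. Nothing
more is assumed about the jumps.

A $\Delta$-domain is a set $\{|s|<\rho,\ s\ne1,\ |\arg(s-1)|>\vartheta\}$ with
$\rho>1$ and $0<\vartheta<\pi/2$. We need two standard facts (Theorem VI.6 and
Corollary VI.1 of~\cite{FS}). First, $T$ is analytic in a $\Delta$-domain, and
\begin{equation}
T(s)=1-\frac{\sqrt2}{\sigma}\sqrt{1-s}+O(1-s),\qquad
Z_N\sim\frac{N^{-3/2}}{\sigma\sqrt{2\pi}} .
\label{Texp}
\end{equation}
Second, if $f$ is analytic in a $\Delta$-domain and $a\notin\{0,-1,-2,\ldots\}$,
then
\begin{equation}
f(s)\sim(1-s)^{-a}\ \ (s\to1)\quad\Longrightarrow\quad
[s^N]f(s)\sim N^{a-1}/\Gamma(a).
\label{transfer}
\end{equation}

Let $u(s)$ be the series in \eqref{surv}, and put $u_*=u(1)$. By \eqref{surv},
$G(1)-G(u_*)=1/2$. Also $u_*\ge p_0/2>0$, so $0<u_*<1$. The series $u$, $Q$ and
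$L$ have non-negative coefficients and converge at $s=1$, with $L(1)=1/Q(1)$.
They are thus continuous on the closed unit disc.

Since $p_0>0$, equation \eqref{T} shows that $T$ vanishes only at $s=0$. By
\eqref{LQ}, $G'(u)=Q/s$ has no zero in the closed disc. Near each point of the
unit circle we can then write $u=G^{-1}(E(s)/s)$ with a local analytic inverse
of $G$. This continues $u$, $Q$ and $L$ to a $\Delta$-domain. Moreover
$u=u_*+O(1-s)$ there, because $E'=G(T)$ is bounded near $s=1$.

Differentiating \eqref{surv} gives $g(u)\,u'=T^2/(2s^2)$, and hence
\begin{equation}
Q'(s)=g(u)+\frac{g'(u)}{g(u)}\,\frac{T^2}{2s}
=Q'(1)+\frac{g'(u_*)}{g(u_*)}\,\big[T(s)-1\big]+O(1-s).
\end{equation}
By \eqref{Texp} and \eqref{transfer}, the probability that the root is the
global maximum satisfies
\begin{equation}
q(N)\sim\frac{C}{N},\qquad C=\frac{g'(u_*)}{g(u_*)},\qquad
\int_{u_*}^1g(y)\,dy=\frac12 .
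\label{qN}
\end{equation}
For example, $C=1$ for Poisson and $C=e^{-1/2}$ for geometric branching.

In the same way $L(s)-L(1)\sim[T(s)-1]/Q(1)$, so that $L_m\sim Z_m/g(u_*)$. By
\eqref{pm}, the size $d$ of the family of the maximum converges in law, without
rescaling, to the distribution $q(d)Z_d/g(u_*)$. In particular the maximum is
childless with limiting probability $p_0/g(u_*)$. This contrasts with the walk,
for which $d$ is of order $N$.

\section{Second Application: Statistics of Records}

As in~\cite{AM}, a particle is a \emph{record} if it is higher than all its
ancestors. The root counts as a record. Assign each particle to the latest
record on its ancestral line, the particle itself included. The \emph{age}
$l_i$ of record $i$ is the number of particles assigned to it. Its
\emph{successors} are the records whose parent is assigned to it, and $j_i$
denotes their number. The successor relation arranges the $R$ records into an
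ordered tree $\tau$.

Prescribe a tree and a candidate set of records, and cut the tree at these
particles. Each piece contains one candidate, the other particles assigned to
it, and its successors as leaves. The candidates are exactly the records if and
only if, in each piece, the successors lie above the root of the piece and the
remaining particles lie below it. Different pieces use different jumps. After
a reflection, the condition on one piece is the first-passage event of
Section III, with the successors as the frozen particles. Summing over the
shapes of the pieces gives
\begin{equation}
P(\tau,\vec l\;|N)=\frac1{Z_N}\prod_{i\in\tau}h(l_i,j_i)\;
\delta_{\sum_il_i,\,N}.
\label{joint}
\end{equation}
Since $h$ is determined by \eqref{fp}, \emph{the joint law of the number, the
ages and the genealogy of the records is universal for every $N$ and every
offspring law}. For the walk, $\tau$ is a chain, and by \eqref{rw} we recover
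the renewal formula of~\cite{MZ,Maj}. The only difference is that the last age
here includes the record itself.

\subsection{Universal Distribution of the Number of Records}
\label{number}

Let $W(s,r)=\sum_NZ_Ns^N\langle r^R\rangle$, where the average now includes the
tree. Splitting $\tau$ at its root gives $W=rH(s,W)$. By Lagrange inversion,
\begin{equation}
P(R|N)=\frac1{R\,Z_N}\,[s^Nz^{R-1}]\;H(s,z)^R .
\label{PR}
\end{equation}

Under the assumptions of Section~\ref{large}, I now show that for every
$k\ge1$
\begin{equation}
\lim_{N\to\infty}\frac{\langle R^k\rangle}{N^{3k/4}}
=\left(\frac{2^{3/4}\sqrt\sigma}{3}\right)^{k}
\frac{\Gamma(1+3k/4)}{\Gamma(1+k/2)} .
\label{mom}
\end{equation}
Put $z=W$ in \eqref{fp}, and introduce
\begin{equation}
Y=u(s,W)-T,\qquad \epsilon=\sqrt{1-s\,g'(T)},\qquad
c_j=\frac{2s\,g^{(j)}(T)}{(j+1)!}.
\end{equation}
A Taylor expansion about $T$ shows that the right side of the second equation
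in \eqref{fp} is $\psi(Y)^2$, where
\begin{equation}
\psi(Y)=Y\Big(\epsilon^2-\sum_{j\ge2}c_jY^{j-1}\Big)^{1/2},\qquad
\psi\,\psi'=T+Y-s\,g(T+Y).
\label{psi}
\end{equation}
Hence $W-u=\pm\psi(Y)$, as series in $s$ whose coefficients are polynomials in
$r$. To first order in $s$, both $W-u$ and $\psi(Y)$ equal $(r-1)p_0s/2$, so
the sign is $+$. Combining this with $W=rs\,g(T+Y)$ and \eqref{psi},
\begin{equation}
W=T+Y+\psi(Y),\qquad r-1=\frac{\psi(Y)\,[1+\psi'(Y)]}{s\,g(T+Y)} .
\label{param}
\end{equation}
At $r=1$ we have $W=T$, and so $Y=0$. In other words, $u(s,T(s))=T(s)$.

Now set $Y=\epsilon^2\eta$ and $r-1=\epsilon^3\lambda$. Then
$\psi=\epsilon^3\chi(\eta)$, and \eqref{param} becomes
\begin{equation}
W=T+\epsilon^2\big[\eta+\epsilon\chi(\eta)\big],\qquad
\lambda=\frac{\chi(\eta)\,[1+\epsilon\chi'(\eta)]}{s\,g(T+\epsilon^2\eta)},
\qquad
\chi(\eta)=\eta\Big(1-\sum_{j\ge2}c_j\epsilon^{2j-4}\eta^{j-1}\Big)^{1/2}.
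\label{scaled}
\end{equation}
Inverting the middle relation gives
$W=T+\epsilon^2\sum_{k\ge1}A_k(s)\lambda^k$. By the Lagrange formula, each
$A_k$ is a polynomial in $\epsilon$, $(1+\epsilon)^{-1}$ and finitely many of
the $s\,g^{(j)}(T)$, $j\ge0$. The coefficient of $(r-1)^k$ in $W$ is thus
\begin{equation}
\sum_NZ_N\Big\langle\binom Rk\Big\rangle\,s^N=\epsilon^{2-3k}A_k(s).
\label{binom}
\end{equation}

For $|s|\le1$ and $s\ne1$ we have $|T|<1$, because $Z_N>0$ for all large $N$.
Hence $|s\,g'(T)|<1$ there. Near $s=1$, \eqref{Texp} gives
$\epsilon^2\sim\sigma\sqrt{2(1-s)}$. It follows that ${\rm Re}\,\epsilon^2>0$
throughout some $\Delta$-domain, in which \eqref{binom} is therefore analytic.

As $s\to1$ we have $\epsilon\to0$ and $c_2\to\sigma^2/3$, and the middle
relation of \eqref{scaled} tends, order by order in $\eta$, to
$\lambda=\eta\,(1-\sigma^2\eta/3)^{1/2}$. Consequently
\begin{equation}
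A_k(s)\to\frac1k\,[\eta^{k-1}]\Big(1-\frac{\sigma^2\eta}3\Big)^{-k/2}
=\Big(\frac{\sigma^2}3\Big)^{k-1}\frac{\Gamma(3k/2-1)}{k!\,\Gamma(k/2)} .
\end{equation}
Applying \eqref{transfer} with $a=(3k-2)/4$ and dividing by $Z_N$,
\begin{equation}
k!\,\Big\langle\binom Rk\Big\rangle\sim
\sigma\sqrt{2\pi}\,\Big(\frac{\sigma^2}3\Big)^{k-1}(2\sigma^2)^{(2-3k)/4}\,
\frac{\Gamma(3k/2-1)}{\Gamma(k/2)\,\Gamma(3k/4-1/2)}\;N^{3k/4}.
\end{equation}
The lower factorial moments are of smaller order, so $\langle R^k\rangle$ has
the same asymptotics. The duplication formula
$\Gamma(3k/2-1)=2^{3k/2-2}\,\Gamma(3k/4-1/2)\,\Gamma(3k/4)/\sqrt\pi$ now gives
\eqref{mom}.

The $k$-th root of the right side of \eqref{mom} is $O(k^{1/4})$, so these
moments determine a unique law. The ratio of Gamma functions is the $k$-th
moment of $S^{-1/2}$, where $S$ is the positive stable variable with
$\langle e^{-pS}\rangle=e^{-p^{2/3}}$~\cite{BMJ}. We conclude that
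\begin{equation}
\frac{R}{N^{3/4}}\;\longrightarrow\;\frac{2^{3/4}\sqrt\sigma}{3}\;S^{-1/2}
\qquad\text{in law.}
\label{limit}
\end{equation}
This replaces the half-Gaussian law of $R/\sqrt n$ for the walk. Up to the
factor $\sqrt{2\sigma}$, the limit is the law found by Bousquet-M\'elou and
Janson~\cite{BMJ} for the density at the origin of the integrated
super-Brownian excursion. That object is the scaling limit of branching walks
with jumps of finite variance, whereas \eqref{limit} holds for L\'evy flights
as well.

\subsection{Universal Distributions of Ages and Successors}

Consider a critical Galton-Watson process whose size is not fixed. By the
factorization leading to \eqref{joint}, $\tau$ is a Galton-Watson tree whose
vertices carry independent pairs $(l_i,j_i)$ of law $h$. Here I drop the
assumptions of Section~\ref{large} and suppose only that
\begin{equation}
g(1-x)-(1-x)\sim c\,x^\alpha\quad(x\to0),\qquad c>0,\quad 1<\alpha\le2 .
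\end{equation}
A finite variance corresponds to $\alpha=2$ and $c=\sigma^2/2$.

The offspring law of $\tau$ follows from \eqref{fp} at $s=T=1$. For $z<1$ we
have $u\le(1+z)/2<1$, so the integral in \eqref{fp} is positive and $u-z$ does
not vanish. Since $u>0$ at $z=0$, we get the explicit parametrization
\begin{equation}
H(1,z)=g(u),\qquad z=u-\Big(2\int_u^1[g(y)-y]\,dy\Big)^{1/2}.
\label{succ}
\end{equation}
As $z\to1$ this gives
$H(1,z)-z\sim\sqrt{2c/(\alpha+1)}\;(1-z)^{(\alpha+1)/2}$. The exponent is the
one found in~\cite{AM} for lattice jumps. There the amplitude involves the
variance of the jumps, while here the whole law is independent of them.

For the ages we put $z=1$ and let $s\to1$. With $x=1-T$, equation \eqref{T}
gives $1-s\sim c\,x^\alpha$. We have $T=u(s,T)\le u\le1$, and on $[T,1]$ the
integrand in \eqref{fp}, which equals $(1-s)g(y)-[g(y)-y]$, lies between $0$
and $1-s$. Hence $(1-u)^2\le2(1-s)x=o(x^2)$, and to leading order the upper
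limit of the integral can be replaced by $1$. This yields
\begin{equation}
(1-u)^2\sim2\Big[(1-s)\,x-\frac{c\,x^{\alpha+1}}{\alpha+1}\Big]
\sim\frac{2\alpha}{\alpha+1}\,c^{-1/\alpha}\,(1-s)^{1+1/\alpha}.
\end{equation}
In particular $1-s=o(1-u)$, so $1-H(s,1)\sim1-u$. The monotone sequence ${\rm
Prob}(l>n)$ has generating function $[1-H(s,1)]/(1-s)$, and Karamata's
Tauberian theorem (\cite{Feller}, Section XIII.5) gives
\begin{equation}
{\rm Prob}(l>n)\sim\sqrt{\frac{2\alpha}{\alpha+1}}\;
\frac{c^{-1/(2\alpha)}}{\Gamma(1-\theta)}\;n^{-\theta},\qquad
\theta=\frac{\alpha+1}{2\alpha}.
\end{equation}
For offspring of finite variance, the exponent $1/2$ of the walk is thus
replaced by $3/4$, again with a universal amplitude.

\subsection{Two Generalizations}

A second, combinatorial argument explains the cancellation noticed in
Section II and gives two further results. It follows an old idea of Sparre
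Andersen, taken up by Hobby and Pyke~\cite{HP}: deform the jump lengths and
check that a count does not change.

Label the particles $0,1,\ldots,n$, with $0$ the root, and prescribe the degree
(number of neighbours) of each. Fix lengths $a_1,\ldots,a_n>0$ that are
\emph{generic}, meaning that $\sum_ie_ia_i\ne0$ for every nonzero
$e\in\{0,\pm1\}^n$. A \emph{configuration} consists of a tree with the
prescribed degrees, a numbering of its edges from $1$ to $n$, and a choice of
the upper end of each edge. The two ends of edge $i$ differ in position by
$a_i$. I claim that, for a uniformly chosen configuration, each of the
following has a law that does not depend on $a$:

\vskip 0.2cm
\noindent (a) the ranking of all the labels by position;

\noindent (b) the label of the highest particle, together with the set of its
descendants;

\noindent (c) the set of records, together with the latest record among the
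strict ancestors of each particle.
\vskip 0.2cm

To prove this, join two generic vectors by a polygonal path in the positive
orthant that crosses the hyperplanes $\sum_ie_ia_i=0$ one at a time. The
observables can change only at a crossing, and only for a configuration
$\omega$ in which two particles $v,v'$ are tied at that point. The path from
$v$ to $v'$ in the tree then consists precisely of the edges with $e_i\ne0$.
So the tied pair is unique, and the path has at least two edges.

Detach the first edge of this path from $v$ and attach it to $v'$. Likewise
detach the last edge from $v'$ and attach it to $v$. Keep all edge numbers and
orientations. The result $\omega'$ is a tree with the same degrees, and
$\omega\mapsto\omega'$ is an involution on the tied configurations. At the
crossing every particle has the same position in $\omega$ and $\omega'$, but
the linear form in $a$ giving $x_{v'}-x_v$ has changed sign. Hence the ranking
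of $\omega$ just before the crossing is that of $\omega'$ just after it. This
proves the claim for (a).

Observable (b) changes only if $v$ and $v'$ are the two highest particles. This
property is shared by $\omega$ and $\omega'$. Moreover $v$ has the same set of
descendants in both, and so does $v'$, wherever the root lies. The same pairing
therefore applies.

Observable (c) changes only if one of the pair, say $v$, is a record and an
ancestor of $v'$, and the interior of the path lies below $v$. This property is
again shared by $\omega$ and $\omega'$. The interior particles are not records,
and being lower than $v$ they have no influence on which of their descendants
are records. Reversing their order thus affects (c) only through the sign of
$x_{v'}-x_v$, and the pairing applies once more. The claim is proved.

\vskip 0.3cm
\noindent{\bf Dependent jumps:} Let the $n=N-1$ jumps be independent of the
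tree, with a joint law invariant under permutations and under individual sign
changes, and with almost surely generic absolute values. Label the non-root
particles at random and forget the order of siblings. A labelled tree then has
probability proportional to $\prod_vp_{k_v}k_v!$, which depends only on its
degrees. Given the degrees and the set of absolute values, we thus have a
uniform configuration. By the claim, (a), (b) and (c) have the same laws as for
independent jumps. Consequently \eqref{surv}, \eqref{occ}, \eqref{pm},
\eqref{PR} and the law of the ages all remain valid at fixed $N$.

\vskip 0.3cm
\noindent{\bf All the ranks:} The law in (a) can be computed. Let
$\pi(\kappa_1,\ldots,\kappa_{n+1})$ be the probability of a specified ranking
in which the $i$-th highest particle has degree $\kappa_i+1$. By the claim we
may take $a_n$ arbitrarily small. Edge $n$ then joins two particles of
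consecutive ranks $i$ and $i+1$. Contracting it leaves a particle of degree
$\kappa_i+\kappa_{i+1}$, which can be split back in
$\binom{\kappa_i+\kappa_{i+1}}{\kappa_i}$ ways. By Cayley's formula with
prescribed degrees, there are $2^nn!\,(n-1)!/\prod_i\kappa_i!$ configurations
in all. Dividing by this number gives, for $n\ge2$,
\begin{equation}
\pi(\kappa_1,\ldots,\kappa_{n+1})=\sum_{i=1}^n
\frac{\kappa_i+\kappa_{i+1}}{2n(n-1)}\;
\pi(\kappa_1,\ldots,\kappa_{i-1},\,\kappa_i+\kappa_{i+1}-1,\,\kappa_{i+2},
\ldots,\kappa_{n+1}),
\label{ranks}
\end{equation}
where $\pi(0,0)=1/2$ and terms with $\kappa_i+\kappa_{i+1}=0$ are omitted.

When all degrees are at most $2$ the tree is a chain, and \eqref{ranks}
determines the joint law of the ranks of its two ends, which is the case
treated in~\cite{Baxter,HP}. For instance $\pi(0,1,\ldots,1,0)=1/(2\,n!)$.
Summing over the $(n-1)!$ orders of the inner labels, a walk starts at its
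minimum and ends at its maximum with probability $1/(2n)$.

\section{Summary and Conclusion}

I have shown that the universality of first-passage and record statistics for
symmetric and continuous jumps extends from a single walker to branching
populations with any offspring law. It fails on an individual finite tree, and
is restored by the average over trees with the same degrees. The conservation
law \eqref{law} reduces each problem to one scalar equation. From it we
obtained the survival and first-passage laws, the location of the maximum, the
joint law of the records and their ages, and the limit \eqref{limit}.

Several questions remain. Equation \eqref{law} gives the solution of
\eqref{back} only at the origin. It says nothing about the value of the
maximum, which is not universal, and I have no branching analogue of the full
Pollaczek-Spitzer formula. The proof uses \eqref{sym} in an essential way, so
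it covers neither a drift nor the lattice jumps of~\cite{AM}.

The limit law \eqref{limit} was derived for offspring laws with exponential
moments. Since \eqref{binom} is an identity of formal series for any offspring
law, it is a natural starting point for the case $\alpha<2$. Finally, the age
of the longest lasting record is universal by \eqref{joint}, but I have not
determined its behaviour for large $N$.

\end{document}
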